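\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cotp}{\mathbin{\square}}
\newcommand{\End}{\operatorname{End}}
\begin{document}
\title{The Exact Range of Invariant Cyclic Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact hypothesis under which the invariant chains of a Hopf triple $(A,\cH,M)$ form a cyclic module. To any module $M$ over any Hopf algebra $\cH$, and any grouplike element $\sigma$, we attach a Hopf subalgebra $\cK$. The cyclic operator preserves the invariant chains if and only if they all come from the largest $\cK$-comodule subalgebra of $A$. We prove a dual result for coalgebras and, for finite dimensional $\cH$, determine all admissible module-comodules of coefficients. We also settle the conjecture of Khalkhali and Rangipour comparing invariant cyclic homology with invariant de Rham cohomology: it holds for all smooth affine $G$-varieties if and only if the complex algebraic group $G$ is reductive.
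\end{abstract}

\section{Introduction}

Since the work of Connes and Moscovici \cite{cm}, cyclic theories with a Hopf symmetry have rested on a compatibility between the Hopf algebra and the coefficients. Khalkhali and Rangipour \cite{kr} considered a Hopf algebra $\cH$ with bijective antipode, a comodule algebra $A$, a module $M$ and a grouplike element $\sigma$. Their main theorem says that the invariant chains $C^\cH_\bullet(A,M)$ form a cyclic module when $(M,\sigma)$ is a \emph{matched pair in involution}. This was extended to stable anti-Yetter-Drinfeld modules in \cite{hkrs1,hkrs2,js}. Kaygun \cite{kay} dropped the compatibility at the price of shrinking the complex. Hassanzadeh, Kucerovsky and Rangipour \cite{hkr,has} kept the complex and gave weaker sufficient conditions that depend on the (co)algebra. They also remarked that the computable examples of the generalized theories had all been treated by passing to a new Hopf algebra.

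In this paper we replace the hypothesis of the theorem of \cite{kr} by a necessary and sufficient one, for each individual triple over a field and with no assumption on the antipode. More precisely, a pair $(M,\sigma)$ determines a Hopf subalgebra $\cK\subset\cH$, its \emph{involutive part}, and hence a subalgebra $A_\cK\subset A$. For a matched pair, the triple $(A_\cK,\cK,M)$ always satisfies the hypotheses of \cite{kr}. We show that $C^\cH_\bullet(A,M)$ is cyclic if and only if it equals $C^\cK_\bullet(A_\cK,M)$ (Theorem \ref{main}). So here the passage to a new Hopf algebra is always possible. For one dimensional $M$ this also identifies Kaygun's cyclic module. A dual theorem holds for module coalgebras, with a quotient Hopf algebra in place of $\cK$ (Theorem \ref{dual}).

One can also let $\cH$ coact on $M$ in an arbitrary way. For a class of comodule algebras which contains all of them when $\cH$ is finite dimensional, we show that the invariant chains are cyclic if and only if the relevant part of $M$ is stable anti-Yetter-Drinfeld over the Hopf subalgebra generated by $A$ (Theorem \ref{general}). The natural common generalization of Theorems \ref{main} and \ref{general} is false (Example \ref{free}). In that generality we have only the elementwise test of Lemma \ref{test}.

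The theory of \cite{kr} was designed as a noncommutative form of invariant de Rham cohomology. Its authors conjectured that, for an affine algebraic group $G$ acting on a smooth affine variety $V$, it recovers the invariant forms and their cohomology, and they verified this for $V=G$. We prove that the conjecture holds for all $V$ exactly when $G$ is reductive (Theorem \ref{derham}). Every other group has a free action for which neither comparison map is injective or surjective. We do not classify the individual actions of such a group for which the conjecture holds.

Several ingredients come from earlier work. For $A=\cH$ and $\dim M=1$, the necessity of the involution condition is in \cite{kr2}. For one dimensional coefficients, a subalgebra analogous to $A_\cK$ and the corresponding quotient coalgebra were introduced in \cite{has} and \cite{hkr}, as examples where the operators are well defined. What is new here is the converse, that nothing larger works. The reductive case of the conjecture is routine averaging; for smooth analogues in Hochschild cohomology see \cite{mia,desw}. Our counterexamples exploit the known failure of the Poincar\'e lemma for reflexive forms on singular spaces \cite{gkp,jor}.

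\section{Preliminaries}

We work over a field $k$. Algebras are unital and nonzero, and $\cH$ is a Hopf algebra with structure maps $\Delta,\epsilon,S$. We write $\Delta(h)=h^{(1)}\ot h^{(2)}$, $\rho(x)=x^{(-1)}\ot x^{(0)}$ for left coactions, and $\rho(m)=m^{(0)}\ot m^{(1)}$ for right coactions. Tensor products carry the diagonal action or coaction.

The \emph{coefficient space} $D(X)$ of a left comodule $X$ is the smallest subspace of $\cH$ with $\rho(X)\subset D(X)\ot X$. It is a subcoalgebra, and $D(X\ot Y)=D(X)D(Y)$. For a Hopf subalgebra $\cK$, the space $X_\cK=\rho^{-1}(\cK\ot X)$ is the largest subcomodule of $X$ with coefficients in $\cK$. If $A$ is a comodule algebra, then $A_\cK$ is a $\cK$-comodule algebra. For a right comodule $M$, the cotensor product $M\cotp X\subset M\ot X$ is the kernel of $\rho\ot id-id\ot\rho$.

Let $M$ be a left module and a right comodule, with no compatibility assumed. Define $\Theta:M\ot\cH\to M\ot\cH$ by
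$$\Theta(m\ot h)=\rho(hm)-h^{(2)}m^{(0)}\ot h^{(3)}m^{(1)}S(h^{(1)}).$$
One calls $M$ \emph{stable anti-Yetter-Drinfeld} \cite{hkrs1} if $\Theta=0$ and $m^{(1)}m^{(0)}=m$ for all $m$. By a \emph{paracyclic module} we mean an object satisfying all the axioms of a cyclic module except possibly $\tau^{n+1}=id$.

The following facts about a finitely generated commutative $\CC$-algebra $R$ are needed in Subsection \ref{sub3}. The map
$$\pi(a_0\ot\dots\ot a_n)=\tfrac1{n!}\,a_0\,da_1\cdots da_n$$
is a morphism of mixed complexes $(C_\bullet(R),b,B)\to(\Omega^\bullet_R,0,d)$. It induces surjections $HH_n(R)\to\Omega^n_R$, which are bijective when $R$ is smooth, by the Hochschild-Kostant-Rosenberg theorem. A morphism of mixed complexes that is bijective on Hochschild homology is bijective on periodic cyclic homology. For all this see \cite{ld}. By the theorem of Feigin and Tsygan \cite{ft,em} and Hartshorne's comparison theorem \cite{har}, $HP_0(R)$ is naturally isomorphic to the even singular cohomology, with complex coefficients, of the space of complex points of $\operatorname{Spec}R$. This holds whether or not $R$ is smooth.

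Finally, we stress that the antipode is \emph{not} assumed to be bijective.

\section{Invariant Cyclic Homology of Arbitrary Hopf Triples}

In Subsection \ref{sub1} we construct the involutive part of a pair $(M,\sigma)$ and prove the main theorem. Subsection \ref{sub2} deals with an arbitrary coaction on the coefficients. In Subsection \ref{sub3} we decide when the theory computes invariant de Rham cohomology.

\subsection{The involutive part and the main theorem}\label{sub1}

Let $(A,\cH,M)$ be a \emph{Hopf triple}, that is, $A$ is a left comodule algebra and $M$ is a left module. By \cite{kr}, the spaces $C_n(A,M)=M\ot A^{\ot(n+1)}$ form a paracyclic module. For $i<n$ the face $d_i$ multiplies $a_i$ and $a_{i+1}$, the degeneracies insert $1$, and
$$\tau(m\ot a_0\ot\dots\ot a_n)=a_n^{(-1)}m\ot a_n^{(0)}\ot a_0\ot\dots\ot a_{n-1},\qquad d_n=d_0\tau .$$
Given also a right coaction on $M$, the \emph{invariant chains} are
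$$C_n^\cH(A,M)=M\cotp A^{\ot(n+1)}.$$
The first two lemmas hold for any such coaction.

\begin{lemma}\label{stable}
The invariant chains are preserved by all the structure maps if and only if they are preserved by $\tau$, and if and only if they are preserved by the Hochschild boundary $b$. On $C_n^\cH(A,M)$, the operator $\tau^{n+1}$ is given by $m\ot x\mapsto m^{(1)}m^{(0)}\ot x$.
\end{lemma}

\begin{proof}
Multiplying two adjacent factors and inserting $1$ are comodule maps, so they preserve invariant chains. Hence $b$ preserves them if and only if the last faces do. Now $d_n=d_0\tau$, while $\tau=d_{n+1}s$, where $s$ inserts $1$ in front of $a_0$. The last assertion follows from $\tau^{n+1}(m\ot x)=x^{(-1)}m\ot x^{(0)}$.
\end{proof}

For left comodules $X$ and $Y$ we also write $\tau(m\ot x\ot y)=y^{(-1)}m\ot y^{(0)}\ot x$.

\begin{lemma}\label{test}
An element $\zeta=\sum m\ot x\ot y$ lies in $M\cotp(X\ot Y)$ if and only if
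\begin{equation}\label{move}
\sum m\ot x^{(-1)}\ot x^{(0)}\ot y=\sum m^{(0)}\ot m^{(1)}S(y^{(-1)})\ot x\ot y^{(0)}.
\end{equation}
In that case $\tau\zeta$ lies in $M\cotp(Y\ot X)$ if and only if
\begin{equation}\label{obst}
\sum\Theta(m\ot y^{(-1)})\ot y^{(0)}\ot x=0 .
\end{equation}
\end{lemma}

\begin{proof}
The map $h\ot y\mapsto hS(y^{(-1)})\ot y^{(0)}$ is a bijection of $\cH\ot Y$, with inverse $h\ot y\mapsto hy^{(-1)}\ot y^{(0)}$. It transforms the equation defining $M\cotp(X\ot Y)$ into \eqref{move}. Next, by \eqref{move},
\begin{align*}
(id\ot\rho)\tau\zeta&=\sum y^{(-2)}m\ot y^{(-1)}x^{(-1)}\ot y^{(0)}\ot x^{(0)}\\
&=\sum y^{(-2)}m^{(0)}\ot y^{(-1)}m^{(1)}S(y^{(-3)})\ot y^{(0)}\ot x .
\end{align*}
So $(\rho\ot id-id\ot\rho)\tau\zeta$ is the left side of \eqref{obst}.
\end{proof}

For the rest of this subsection we are in the setting of \cite{kr}. We fix $M\neq0$ and a grouplike element $\sigma$, and put $\rho(m)=m\ot\sigma$. Then
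$$C_n^\cH(A,M)=M\ot Z_n(A),\qquad Z_n(A)=\{z\in A^{\ot(n+1)}\mid\rho(z)=\sigma\ot z\}.$$
Let $\widehat S(m\ot h)=h^{(2)}m\ot\sigma S(h^{(1)})$. The pair $(M,\sigma)$ is \emph{matched} if $\sigma$ acts as the identity on $M$, and \emph{in involution} if moreover $\widehat S^2=id$.

Let $\mu:\cH\to\End(M)$ be the action. We define two algebra maps $\varphi,\psi:\cH\to\End(M)\ot\cH$ by
$$\varphi(h)=\mu(h^{(1)})\ot h^{(2)},\qquad\psi(h)=\mu(h^{(2)})\ot\sigma S^2(h^{(1)})\sigma^{-1}.$$

\begin{lemma}\label{equiv}
For a subcoalgebra $D\subset\cH$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Theta(M\ot D)=0$;
\item[(ii)] $\varphi=\psi$ on $D$;
\item[(iii)] $\widehat S^2(m\ot h)=\sigma m\ot h$ for all $m\in M$ and $h\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (i) reads $hm\ot\sigma=h^{(2)}m\ot h^{(3)}\sigma S(h^{(1)})$ for $h\in D$. If it holds, then
$$h^{(2)}m\ot\sigma S^2(h^{(1)})=h^{(3)}m\ot h^{(4)}\sigma S(h^{(2)})S^2(h^{(1)})=h^{(1)}m\ot h^{(2)}\sigma,$$
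which is (ii). If (ii) holds, then
$$h^{(2)}m\ot h^{(3)}\sigma S(h^{(1)})=h^{(3)}m\ot\sigma S^2(h^{(2)})S(h^{(1)})=hm\ot\sigma,$$
which is (i). Finally,
$$\widehat S^2(m\ot h)=\sigma S(h^{(1)})h^{(3)}m\ot\sigma S^2(h^{(2)})\sigma^{-1}.$$
So (iii) says that $(\mu S(h^{(1)})\ot1)\,\psi(h^{(2)})=1\ot h$ on $D$. Convolution on the left with the invertible map $h\mapsto\mu(h)\ot1$ turns this into (ii).
\end{proof}

\begin{definition}
The \emph{involutive part} $\cK=\cK(M,\sigma)$ of $\cH$ is the sum of all subcoalgebras satisfying the conditions of Lemma \ref{equiv}.
\end{definition}

\begin{proposition}\label{hopf}
$\cK$ is a Hopf subalgebra containing $\sigma$, and its antipode is bijective. If $(M,\sigma)$ is matched, then it is a matched pair in involution over $\cK$.
\end{proposition}

\begin{proof}
The equalizer of $\varphi$ and $\psi$ is a subalgebra containing $\sigma$, and $\cK$ is the largest subcoalgebra inside it. Thus $\cK$ contains $1$, $\sigma$ and $\cK\cK$. On $\cK$, the maps $\varphi S$ and $\psi S$ are convolution inverses of the same map, so they agree. Hence the subcoalgebra $S(\cK)$ also lies in the equalizer, and $S(\cK)\subset\cK$.

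By (iii), $\widehat S$ is bijective on $M\ot\cK$. It factors as $(id\ot\sigma S)\beta$, where $\beta(m\ot h)=h^{(2)}m\ot h^{(1)}$ has the inverse $m\ot h\mapsto S(h^{(2)})m\ot h^{(1)}$. As $M\ne0$, the map $S$ is bijective on $\cK$. The last assertion is (iii).
\end{proof}

The following proposition is the heart of the matter.

\begin{proposition}\label{legs}
Let $Z\subset Z_n(A)$ be a subspace with $\tau(M\ot Z)\subset M\ot Z$. Then $Z\subset A_\cK^{\ot(n+1)}$.
\end{proposition}

\begin{proof}
For $n=0$ this holds because $\sigma\in\cK$. Let $n\ge1$, and let $E_i\subset A$ be the smallest subspace with $Z\subset A^{\ot i}\ot E_i\ot A^{\ot(n-i)}$. It is spanned by the contractions of elements of $Z$ with linear forms on the other factors, and $Z\subset E_0\ot\dots\ot E_n$.

First, $E_0$ is a subcomodule. Indeed, write $z\in Z$ as $\sum x\ot y$ with $x\in E_0$ and $y\in A^{\ot n}$. By \eqref{move},
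$$\sum x^{(-1)}\ot x^{(0)}\ot y=\sum\sigma S(y^{(-1)})\ot x\ot y^{(0)}\in\cH\ot E_0\ot A^{\ot n}.$$

Second, $E_i=E_{i+1}$ for $0\le i<n$. Since $\tau^{n+1}$ acts on $M\ot Z$ as the bijection $\mu(\sigma)\ot id$, we have $\tau(M\ot Z)=M\ot Z$. As $\tau$ moves the factor in position $i$, unchanged, to position $i+1$, this gives $E_{i+1}\subset E_i$.

For the other inclusion, take $z\in Z$ and reduce its factor in position $i$ modulo $E_{i+1}$. Write the result as $z'=\sum x'\ot y$, where $y\in A$ is the last factor. Since $\tau(m\ot z)\in M\ot Z$ for every $m$, we have
$$\sum\mu(y^{(-1)})\ot y^{(0)}\ot x'=0 .$$
Applying $T\ot y\mapsto T\mu(S(y^{(-1)}))\ot y^{(0)}$ to the first two factors, we get $\sum id_M\ot y\ot x'=0$. Hence $z'=0$, and $E_i\subset E_{i+1}$.

So all the $E_i$ are equal to one subcomodule $E$. Now apply \eqref{obst} to $m\ot z$, with $X=A^{\ot n}$ and $Y=A$, and contract the factor $X$ with linear forms. We find $\Theta(m\ot y^{(-1)})\ot y^{(0)}=0$ for all $m\in M$ and $y\in E_n=E$. Thus $\Theta$ vanishes on $M\ot D(E)$. Since $D(E)$ is a subcoalgebra, it lies in $\cK$, and $E\subset A_\cK$.
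\end{proof}

We now come to the main result.

\begin{theorem}\label{main}
Let $(A,\cH,M)$ be any Hopf triple with $M\neq0$, let $\sigma$ be any grouplike element, and let $\cK=\cK(M,\sigma)$.
\begin{itemize}
\item[(i)] $C_\bullet^\cK(A_\cK,M)$ is a paracyclic submodule of $C_\bullet(A,M)$. It is the largest one of the form $\{M\ot Z'_n\}_n$ with $Z'_n\subset Z_n(A)$. If $(M,\sigma)$ is matched, it is cyclic.
\item[(ii)] $C_\bullet^\cH(A,M)$ is a paracyclic submodule if and only if
\begin{equation}\label{cond}
Z_n(A)\subset A_\cK^{\ot(n+1)}\qquad\text{for all }n,
\end{equation}
that is, if and only if it equals $C_\bullet^\cK(A_\cK,M)$. If \eqref{cond} fails, not even the Hochschild boundary preserves the invariant chains.
\item[(iii)] Suppose $C_\bullet^\cH(A,M)\ne0$. It is a cyclic module if and only if \eqref{cond} holds and $(M,\sigma)$ is matched.
\end{itemize}
\end{theorem}

\begin{proof}
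The map $\Theta$ vanishes on $M\ot\cK$. So by Lemmas \ref{test} and \ref{stable}, $C_\bullet^\cK(A_\cK,M)$ is a paracyclic submodule. Its maximality is Proposition \ref{legs}. This gives (ii) as well, the last sentence being Lemma \ref{stable}. The assertions about cyclicity follow because $\tau^{n+1}=\mu(\sigma)\ot id$ on $M\ot Z_n(A)$.
\end{proof}

The theorem of \cite{kr} is the case of a matched pair with $\cK=\cH$. Proposition \ref{hopf} shows that the bijectivity of $S$ assumed there is then automatic.

Up to the choice of sides, Kaygun's cyclic module \cite{kay} consists of those invariant chains whose iterates under $\tau$ are all invariant. When $M$ is the one dimensional module $k_\delta$ given by a character $\delta$, every subspace of $M\ot Z_n(A)$ has the form $M\ot Z$. We obtain the following description.

\begin{corollary}
If $\delta(\sigma)=1$, Kaygun's cyclic module of $A$ with coefficients in $(k_\delta,\sigma)$ is $C_\bullet^\cK(A_\cK,k_\delta)$. For $A=\cH$ it is the cyclic module of \cite{kr2} for the Hopf algebra $\cK$. \qed
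\end{corollary}

\begin{example}
(i) Let $\cH=k\Gamma$ be a group algebra. For $g\in\Gamma$ we have $\Theta(m\ot g)=gm\ot(\sigma-g\sigma g^{-1})$, so $\cK$ is the group algebra of the centralizer of $\sigma$. Let $\Gamma$ be free on $a,b$, and take $A=k\langle a,b\rangle$, $\sigma=a$ and $M=k$. Then \eqref{cond} holds, although the involution condition fails on the coefficients of $A$.

(ii) Let an affine algebraic group $G$ act on an affine variety $V$. Take $\cH=\CC[G]$, $A=\CC[V]$, $\sigma=1$, and let $\cH$ act on $M=\CC$ by evaluation at $g\in G$. The equation $\varphi(h)=\psi(h)$ says that $h(gx)=h(xg)$ for all $x$. So $\cK=\CC[G/N]$, where $N$ is the smallest closed normal subgroup modulo which $g$ is central. The invariant chains are cyclic exactly when, for all $n$, each $G$-invariant function on $V^{n+1}$ is $N$-invariant in every variable separately.
\end{example}

\subsection{The case of an arbitrary coaction}\label{sub2}

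Now let $M$ be any left module and right comodule. Let $\cH_A$ be the subalgebra generated by $D(A)$, which is a subbialgebra, and put $M_A=\rho^{-1}(M\ot\cH_A)$. From the definition of the cotensor product,
$$C_n^\cH(A,M)=M_A\cotp A^{\ot(n+1)}.$$

\begin{definition}
We call $A$ \emph{ample} if $\cH_A$ is a Hopf subalgebra and every finite dimensional $\cH_A$-comodule embeds in a finite direct sum of positive tensor powers of $A$.
\end{definition}

For instance $A=\cH$ is ample. The next lemma is a form of Burnside's theorem for Hopf algebras (cf.\ \cite{rie}).

\begin{lemma}
If $\cH$ is finite dimensional, every comodule algebra is ample.
\end{lemma}

\begin{proof}
A subbialgebra of a finite dimensional Hopf algebra is a Hopf subalgebra. Since $1\in D(A)$, we have $D(A^{\ot n})=D(A)^n=\cH_A$ for large $n$. Then $A^{\ot n}$ is a faithful module over the dual algebra $\cH_A^*$, so the regular module embeds in a finite sum of copies of $A^{\ot n}$. The algebra $\cH_A^*$ is Frobenius \cite{ls}. Hence each of its finite dimensional modules embeds in a free module of finite rank.
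\end{proof}

\begin{theorem}\label{general}
Let $A$ be ample; this is no restriction if $\cH$ is finite dimensional. Then $C_\bullet^\cH(A,M)$ is a cyclic submodule of $C_\bullet(A,M)$ if and only if $M_A$ is an $\cH_A$-submodule of $M$ and is stable anti-Yetter-Drinfeld over $\cH_A$.
\end{theorem}

\begin{proof}
Sufficiency is known \cite{hkrs2}, and follows from Lemmas \ref{stable} and \ref{test}. Conversely, suppose that $C_\bullet^\cH(A,M)$ is cyclic. Then \eqref{obst} holds on $M\cotp(X\ot A)$ for $X=A^{\ot n}$, $n\geq1$. This property passes to direct sums, subcomodules and directed unions of the comodules $X$. By ampleness it holds for $X=\cH_A$, with coaction $\Delta$.

For $m\in M_A$ and $y\in A$ put
$$\zeta=m^{(0)}\ot m^{(1)}S(y^{(-1)})\ot y^{(0)}\in M\ot\cH_A\ot A .$$
Both sides of \eqref{move} for $\zeta$ are equal to
$$m^{(0)}\ot m^{(1)}S(y^{(-1)})\ot m^{(2)}S(y^{(-2)})\ot y^{(0)},$$
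so $\zeta\in M\cotp(\cH_A\ot A)$. Applying $\epsilon$ to the factor $X$ in \eqref{obst} gives $\Theta(m\ot y^{(-1)})\ot y^{(0)}=0$. That is,
$$\rho(hm)=h^{(2)}m^{(0)}\ot h^{(3)}m^{(1)}S(h^{(1)})\qquad(m\in M_A,\ h\in D(A)).$$
The right side lies in $M\ot\cH_A$, so $D(A)$ preserves $M_A$. By iteration the identity then holds for all products of elements of $D(A)$, hence on $\cH_A$.

Finally let $T(m)=m^{(1)}m^{(0)}$. By Lemma \ref{stable}, $T\ot id$ is the identity on every $M\cotp A^{\ot n}$, $n\ge1$, and therefore on $M\cotp\cH_A$. Apply it to $m^{(0)}\ot m^{(1)}$, where $m\in M_A$, and then apply $id\ot\epsilon$. We get $T(m)=m$.
\end{proof}

Theorems \ref{main} and \ref{general} suggest that, whenever the invariant chains are cyclic, they come from a Hopf subalgebra over which the coefficients are anti-Yetter-Drinfeld. This is not so in general.

\begin{example}\label{free}
Let $\Gamma$ be free on $a,b$, and take $\cH=k\Gamma$ and $A=k\langle a,b\rangle$. Let $M$ have a basis $m_{ab},m_{ba}$, of degrees $ab$ and $ba$, and let both generators interchange the two basis vectors. The invariant chains are spanned by the tensors $m_w\ot w_0\ot\dots\ot w_n$, where $w\in\{ab,ba\}$ and the $w_i$ are monomials with product $w$. These are permuted by $\tau$, and $\tau^{n+1}=id$. The only Hopf subalgebra $\cK$ for which they all lie in $M\ot A_\cK^{\ot(n+1)}$ is $\cH$. But $M$ is not anti-Yetter-Drinfeld, since $am_{ab}$ has degree $ba\neq a(ab)a^{-1}$.
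\end{example}

\subsection{Comparison with invariant de Rham cohomology}\label{sub3}

Let $k=\CC$, and let an affine algebraic group $G$ act on a smooth affine variety $V$. Neither is required to be connected. Put $\cH=\CC[G]$, $A=\CC[V]$ and $\sigma=1$, and let $\cH$ act on $M=\CC$ through $\epsilon$. Then $C_n^\cH(A,\CC)=\CC[V^{n+1}]^G$ is a cyclic submodule of $C_n(A)$, and $\pi$ induces maps
\begin{align}
HH_n^\cH(A,\CC)&\longrightarrow(\Omega^n_A)^G,\label{hh}\\
HP_n^\cH(A,\CC)&\longrightarrow\bigoplus_{i\equiv n\bmod2}H^i\big((\Omega^\bullet_A)^G\big).\label{hp}
\end{align}
The conjecture of \cite[Subsection 3.2]{kr} is that both are always isomorphisms. We begin with the positive cases.

\begin{proposition}\label{positive}
The maps \eqref{hh} and \eqref{hp} are isomorphisms in each of the following cases:
\begin{itemize}
\item[(i)] $G$ acts through a homomorphism to a reductive group acting on $V$, as happens when $G$ is reductive or the action is linear;
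\item[(ii)] $V$ is a principal $G$-bundle over an affine variety.
\end{itemize}
\end{proposition}

\begin{proof}
The cone of $\pi:(C_\bullet(A),b)\to(\Omega_A^\bullet,0)$ is exact, and it suffices to show that it stays exact after taking $G$-invariants. In case (i) it is a complex of rational representations of a reductive group, so it splits equivariantly. In case (ii), let $A$ act on the factor $a_0$. As $A$ is commutative, the cone becomes a complex of $G$-equivariant $A$-modules. On such modules the functor of invariants is exact, by faithfully flat descent.
\end{proof}

\begin{example}
Let the additive group $\mathbb G_a$ act on the plane by $(x,y)\mapsto(x,y+tx^2)$. The form $x\,dy-2y\,dx$ is invariant, of bidegree $(1,1)$ in $x$ and $y$. A $1$-chain $\sum\alpha_{ij}x_iy_j$ of this bidegree is invariant only if $\sum\alpha_{ij}x_ix_j^2=0$, which forces it to vanish. So \eqref{hh} is not surjective.
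\end{example}

To treat \eqref{hp}, and all nonreductive groups at once, we first study a singular surface. Let $P(c)=c^3(1-c)$, and put
$$Y=\{a^3+b^3=P(c)\}\subset\mathbb A^3,\qquad R=\CC[Y],\qquad Y^\circ=Y\setminus\{a=b=0\}.$$
Thus $Y^\circ$ is smooth and is the complement of two points. The hypersurface $Y$ is therefore normal, and $\Gamma(Y^\circ,\mathcal O)=R$. Let $\Lambda^\bullet=\Gamma(Y^\circ,\Omega^\bullet)$. Then $\Lambda^n=0$ for $n>2$, and $\Lambda^2=R\nu$, where $\nu$ is the nowhere vanishing form on $Y^\circ$ determined by
$$db\wedge dc=3a^2\nu,\qquad dc\wedge da=3b^2\nu,\qquad da\wedge db=-P'(c)\nu .$$
Let $\Phi=\mu_3\times\mu_3$ act on $Y$ by multiplying $a$ and $b$ by cube roots of unity. Let $\chi$ be the character by which it acts on the function $ab$. We denote $\chi$-isotypic parts by a subscript. The form $\nu$ has character $\chi$, so $\Lambda^2_\chi=\CC[x,c]\,\nu$ with $x=a^3$.

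\begin{lemma}\label{exact}
If $f\in\CC[x,c]$ has no constant term, then $f\nu\in d\Lambda^1$. On the other hand, $\nu\notin d\Lambda^1$.
\end{lemma}

\begin{proof}
Let $\eta=c^{-2}(a\,db-b\,da)$. At a point of $Y^\circ$ with $c=0$ we have $a\ne0$, and
$$3a^2(a\,db-b\,da)=3P\,db-bP'\,dc$$
is divisible by $c^2$. So $\eta\in\Lambda^1$. From $dc\wedge(a\,db-b\,da)=-3P\nu$ and $b^3=P-x$ we obtain, for $j\ge0$ and $i\ge1$,
\begin{align*}
d(c^j\eta)&=\big((3j+2)c^{j+1}-3jc^j\big)\nu,\\
d(a^{3i-2}bc^j\,dc)&=3c^j\big((3i-1)x^i-(3i-2)x^{i-1}P\big)\nu .
\end{align*}
By the first formula and induction on $j$, the form $c^j\nu$ is exact for $j\ge1$. Since $c$ divides $P$, the second formula and induction on $i$ show that $x^ic^j\nu$ is exact for $i\ge1$ and $j\geq 0$.

Now let $F=\{\alpha^3+\beta^3=1\}$, and let $r(c)=(1-c)^{1/3}$ for $|c|<1$, with $r(0)=1$. The map $(\alpha,\beta,c)\mapsto(cr\alpha,cr\beta,c)$ sends $F\times\{0<|c|<1\}$ to $Y^\circ$, and pulls $\nu$ back to
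$$\frac{d\beta}{3\alpha^2}\wedge\frac{dc}{c\,r(c)}.$$
The first factor extends to a nonzero holomorphic differential on the projective Fermat cubic. It therefore has a nonzero period on some cycle $\gamma$ in $F$. The integral of $\nu$ over the image of $\gamma\times\{|c|=1/2\}$ is $2\pi i$ times this period, so $\nu$ is not exact.
\end{proof}

\begin{proposition}\label{surface}
Let $\pi_Y:C_\bullet(R)\to\Lambda^\bullet$ be $\pi$ followed by restriction to $Y^\circ$. On Hochschild homology, $\pi_Y$ is not surjective in degree $2$ and not injective in degree $3$. The induced map $HP_0(R)\to H^0(\Lambda)\oplus H^2(\Lambda)$ is neither injective nor surjective.
\end{proposition}

\begin{proof}
The image of $\Omega^2_R$ in $\Lambda^2$ is $J\nu$, where the ideal $J=(a^2,b^2,P')$ vanishes at the origin. This gives the first assertion. The second holds because $HH_3(R)$ maps onto $\Omega_R^3\cong R/J\ne0$, whereas $\Lambda^3=0$.

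The map on $HP_0$ is $\Phi$-equivariant, and we claim that its $\chi$-part is zero. Indeed $H^0(\Lambda)_\chi=0$. Moreover, the image of a class in $HP_0(R)_\chi$ is represented in degree $2$ by an element of $(J\nu)_\chi$, which is exact by Lemma \ref{exact}. The same lemma gives $H^2(\Lambda)_\chi\ne0$, so the map is not surjective.

It remains to show that $HP_0(R)_\chi\neq0$. By the Feigin-Tsygan theorem, it is enough to find $\chi$ in the even cohomology of $Y(\CC)$. By the Lefschetz formula for automorphisms of finite order, the trace of $g\in\Phi$ on $\sum(-1)^iH^i(Y(\CC))$ is the Euler characteristic $e(Y^g)$. We compute it by projecting to the $c$-line, using $e(\CC\setminus\{0,1\})=-1$ and $e(F)=-3$.
\begin{itemize}
\item The fibres of $Y$ over $0$ and $1$ are contractible and the others are copies of $F$, so $e(Y)=3+2=5$.
\item If exactly one component of $g$ is nontrivial, then $Y^g$ is the curve $t^3=P(c)$, and $e(Y^g)=-3+2=-1$.
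\item If both components are nontrivial, then $Y^g$ consists of two points.
\end{itemize}
The sums of $\overline\chi$ over these three sets of elements are $1$, $-2$ and $1$. The virtual multiplicity of $\chi$ is thus $(5+2+2)/9=1$, and $\chi$ occurs in even degree.
\end{proof}

We can now decide the conjecture.

\begin{theorem}\label{derham}
Let $G$ be a complex affine algebraic group. If $G$ is reductive, then \eqref{hh} and \eqref{hp} are isomorphisms for every smooth affine $G$-variety. If $G$ is not reductive, there is a smooth affine variety with a free $G$-action for which \eqref{hh} is not surjective for $n=2$ and not injective for $n=3$, and \eqref{hp} is neither injective nor surjective for $n=0$.
\end{theorem}

\begin{proof}
The first part is contained in Proposition \ref{positive}. For the second, we construct $V$ so that $\pi_Y$ is a retract of
$$\pi_V:C_\bullet(\CC[V])^G\to(\Omega^\bullet_{\CC[V]})^G$$
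in the category of morphisms of mixed complexes. Injectivity and surjectivity on homology pass to retracts, so Proposition \ref{surface} will finish the proof.

Let $W\subset Y\times\mathbb A^2$ be the affine variety defined by $ap-bq=1$. Let $\mathbb G_a$ act on it by $(p,q)\mapsto(p+tb,q+ta)$, with generating vector field $\xi$. The projection $W\to Y^\circ$ is a Zariski locally trivial principal $\mathbb G_a$-bundle. Hence $W$ is smooth, and $\Lambda^\bullet$ is the space of forms on $W$ killed by both the Lie derivative $\mathcal L_\xi$ and the contraction $\iota_\xi$. In particular $R$ is the kernel of $\xi$ on $\CC[W]$.

By Mostow's theorem \cite{mos}, $G=U\rtimes L$ with $L$ reductive and $U$ unipotent. Since $U\ne1$, there is a surjective homomorphism $\lambda:U\to\mathbb G_a$. Let $G$ act on $V_0=L\times\mathbb A^1\times W$ by
$$l'\cdot(l,s,w)=(l'l,s,w),\qquad u\cdot(l,s,w)=\big(l,s,(s\lambda(l^{-1}ul))\cdot w\big).$$
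The projection $V_0\to Y^\circ$ is $G$-invariant. Pulling back along it gives a morphism from $\pi_Y$ to $\pi_{V_0}$. We claim that restriction along $j:W\to V_0$, $j(w)=(1,0,w)$, gives a left inverse. Restriction commutes with the cyclic structures, with $d$ and with $\pi$. So we only have to check that it sends invariant chains into $C_\bullet(R)$ and invariant forms into $\Lambda^\bullet$.

Let $f$ be an invariant function on $V_0^{n+1}$, and set all its $L$-coordinates equal to $1$. We get a polynomial in $s_0,\dots,s_n$ with constant term $f_0=j^*f$. It is killed by $\sum s_i\xi_i$, where $\xi_i$ is $\xi$ acting on the $i$th copy of $W$. The terms linear in the $s_i$ give $\xi_if_0=0$ for \emph{each} $i$. Hence $f_0\in R^{\ot(n+1)}$.

Similarly, restrict an invariant form to $\{1\}\times\mathbb A^1\times W$ and write it as $\omega_0+ds\wedge\omega_1$, where $\omega_0,\omega_1$ are forms on $W$ depending polynomially on $s$. It is killed by $\mathcal L_{s\xi}=s\mathcal L_\xi+ds\wedge\iota_\xi$, so
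$$s\mathcal L_\xi\omega_0=0,\qquad s\mathcal L_\xi\omega_1+\iota_\xi\omega_0=0 .$$
Therefore $\omega_0|_{s=0}$ lies in $\Lambda^\bullet$. This proves the claim.

To make the action free, embed $G$ in a general linear group $G'$ and let $V=V_0\times G'$, with $G$ acting on $G'$ by left translation. Let $\int:\CC[G']\to\CC$ be the translation invariant linear form with $\int1=1$, which exists because $G'$ is reductive. For a chain $f$ and a form $\omega$ on $V$ put
$$\bar f(v_0,\dots,v_n)=\int f\big((v_0,g),\dots,(v_n,g)\big)\,dg,\qquad\bar\omega=\int\omega|_{V_0\times\{g\}}\,dg .$$
These maps commute with the cyclic structures, with $d$ and with $\pi$, because each restriction to $V_0\times\{g\}$ does. They are $G$-equivariant by the invariance of $\int$, and they are left inverse to pullback along $V\to V_0$. So $\pi_{V_0}$, and with it $\pi_Y$, is a retract of $\pi_V$.
\end{proof}

\section{Invariant Cyclic Cohomology of Arbitrary Hopf Cotriples}

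In this section we prove the counterpart of Theorem \ref{main} for coalgebras. Let $C$ be a left module coalgebra, $V\neq0$ a left comodule, and $\delta$ a character of $\cH$. We assume that $(\delta,V)$ is \emph{comatched}, that is, $\delta(v^{(-1)})v^{(0)}=v$ for all $v$.

By \cite{kr}, the spaces $V\ot C^{\ot(n+1)}$ form a paracocyclic module with
$$\tau(v\ot c_0\ot\dots\ot c_n)=v^{(0)}\ot c_1\ot\dots\ot c_n\ot v^{(-1)}c_0 .$$
The last coface is the first coface followed by $\tau$. The other cofaces and the codegeneracies are induced by $\cH$-linear maps between tensor powers of $C$. Let $N_n\subset C^{\ot(n+1)}$ be spanned by the elements $hz-\delta(h)z$, and put
$$C^n_\cH(C,V)=V\ot\big(C^{\ot(n+1)}/N_n\big).$$
All the operators descend to this quotient if $\tau$ does. Note also that $\tau^{n+1}(v\ot z)=v^{(0)}\ot v^{(-1)}z$ is congruent to $v\ot z$ modulo $V\ot N_n$.

Let $\widetilde S(h)=\delta(h^{(1)})S(h^{(2)})$. Let $I$ be the ideal of $\cH$ generated by the elements
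$$wh-\widetilde S^2(h)w,\qquad h\in\cH,\ w\in D(V).$$
When $S$ is bijective, the square of the $V$-twisted antipode of \cite{kr} sends $v\ot h$ to $v^{(0)}\ot S^{-1}(v^{(-1)})\widetilde S^2(h)v^{(-2)}$. So the involution hypothesis made there says that $I=0$.

\begin{lemma}
$I$ is a Hopf ideal and $\delta(I)=0$.
\end{lemma}

\begin{proof}
We have $\widetilde S^2(h)=\delta(h^{(1)})S^2(h^{(2)})\delta(S(h^{(3)}))$. Thus $\widetilde S^2$ is a coalgebra map and $\delta\widetilde S^2=\delta$, whence $\delta(I)=0$. The ideal $I$ is generated by the image of $f-g$ for two coalgebra maps $f,g:\cH\ot D(V)\to\cH$, so it is a biideal. Modulo $I$ the maps $f$ and $g$ agree, and hence so do their convolution inverses $Sf$ and $Sg$. It follows that $S(I)\subset I$.
\end{proof}

Put $\cQ=\cH/I$ and $C_\cQ=C/IC$. The latter is a $\cQ$-module coalgebra, and $V$ is a $\cQ$-comodule.

\begin{theorem}\label{dual}
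$C^\bullet_\cQ(C_\cQ,V)$ is a cocyclic module. It is the largest quotient of $C_\cH^\bullet(C,V)$ of the form $\{V\ot(C^{\ot(n+1)}/N'_n)\}_n$ to which the operators descend. In particular, $C^\bullet_\cH(C,V)$ is a cocyclic module if and only if the natural surjection $C^\bullet_\cH(C,V)\to C^\bullet_\cQ(C_\cQ,V)$ is bijective.
\end{theorem}

\begin{proof}
In degree $0$ there is nothing to prove, since $IC\subset N_0$ and $\tau$ induces the identity. Let $n\ge1$, and write $\equiv$ for congruence modulo $N_n$ or $V\ot N_n$. For any splitting of $C^{\ot(n+1)}$ into two factors we have, as in \cite{cr},
\begin{equation}\label{slide}
hx\ot y=h^{(1)}x\ot h^{(2)}S(h^{(3)})y\equiv x\ot\widetilde S(h)y .
\end{equation}
The differences $hx\ot y-x\ot\widetilde S(h)y$ span $N_n$, because $\widetilde S(h^{(1)})h^{(2)}=\delta(h)1$. For $x\in C$ and $y\in C^{\ot n}$, a second use of \eqref{slide} gives
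\begin{equation}\label{dobst}
\tau\big(v\ot(hx\ot y-x\ot\widetilde S(h)y)\big)\equiv v^{(0)}\ot y\ot\big(v^{(-1)}h-\widetilde S^2(h)v^{(-1)}\big)x .
\end{equation}
Over $\cQ$ the right side vanishes. This proves the first assertion.

Now let $N'\supset N_n$ be a subspace such that $\tau$ preserves $V\ot N'$. The induced map on the quotient has finite order, so it is bijective. Let $R_i$ be the space of those $c\in C$ such that every elementary tensor with $c$ in position $i$ lies in $N'$. By \eqref{slide}, $R_0$ is a submodule of $C$.

We claim that $R_i=R_{i+1}$ for $0\le i<n$. Let $c\in R_i$, and let $z$ have $c$ in position $i+1$. Then $\tau(v\ot z)\in V\ot N'$, so $z\in N'$ by bijectivity. Hence $c\in R_{i+1}$. Conversely let $c\in R_{i+1}$, and let $y\in C^{\ot n}$ have $c$ in position $i$. Applying $\tau$ to the elements $v\ot x\ot y$ shows that $y\ot wx\in N'$ for all $w\in D(V)$ and $x\in C$. Since $w^{(1)}S(w^{(2)})=\epsilon(w)1$ and $V\ne0$, we have $D(V)C=C$. Hence $c\in R_i$.

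So all the $R_i$ are equal to one submodule. By \eqref{dobst}, the generators of $I$ map $C$ into $R_n$, and therefore $IC\subset R_i$ for every $i$. Thus $N'$ contains the kernel of $C^{\ot(n+1)}\to C_\cQ^{\ot(n+1)}$. The remaining assertions follow.
\end{proof}

Kaygun's cocyclic module \cite{kay} is the largest quotient of $C^\bullet_\cH(C,V)$ to which the operators descend. When $V$ is one dimensional, every quotient has the form considered in the theorem. Taking $C=\cH$, we obtain the following.

\begin{corollary}
Let $\sigma$ be a grouplike element with $\delta(\sigma)=1$. Kaygun's bialgebra cyclic cohomology of $\cH$ with coefficients in $(\delta,\sigma)$ is the Connes-Moscovici cyclic cohomology of the quotient of $\cH$ by the relations $\widetilde S^2(h)=\sigma h\sigma^{-1}$. \qed
\end{corollary}

\begin{thebibliography}{99}
\bibitem{cm} A. Connes and H. Moscovici, Cyclic cohomology and Hopf algebras, Lett. Math. Phys. 48 (1999), 97--108.
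\bibitem{cr} M. Crainic, Cyclic cohomology of Hopf algebras, J. Pure Appl. Algebra 166 (2002), 29--66.
\bibitem{desw} M. Dippell, C. Esposito, J. Schnitzer and S. Waldmann, Global homotopies for differential Hochschild cohomologies, arXiv:2410.15903.
\bibitem{em} I. Emmanouil, The cyclic homology of affine algebras, Invent. Math. 121 (1995), 1--19.
\bibitem{ft} B. Feigin and B. Tsygan, Additive K-theory and crystalline cohomology, Funct. Anal. Appl. 19 (1985), 124--132.
\bibitem{gkp} D. Greb, S. Kebekus and T. Peternell, Reflexive differential forms on singular spaces. Geometry and cohomology, arXiv:1202.3243.
\bibitem{hkrs1} P. M. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerh\"auser, Stable anti-Yetter-Drinfeld modules, C. R. Math. Acad. Sci. Paris 338 (2004), 587--590.
\bibitem{hkrs2} P. M. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerh\"auser, Hopf-cyclic homology and cohomology with coefficients, C. R. Math. Acad. Sci. Paris 338 (2004), 667--672.
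\bibitem{har} R. Hartshorne, On the de Rham cohomology of algebraic varieties, Publ. Math. IH\'ES 45 (1975), 5--99.
\bibitem{has} M. Hassanzadeh, New coefficients for Hopf cyclic cohomology, arXiv:1202.3312.
\bibitem{hkr} M. Hassanzadeh, D. Kucerovsky and B. Rangipour, Generalized coefficients for Hopf cyclic cohomology, SIGMA 10 (2014), 093.
\bibitem{js} P. Jara and D. \c Stefan, Cyclic homology of Hopf Galois extensions and Hopf algebras, arXiv:math/0307099.
\bibitem{jor} C. J\"order, On the Poincar\'e lemma for reflexive differential forms, arXiv:1401.7495.
\bibitem{kay} A. Kaygun, Bialgebra cyclic homology with coefficients, K-Theory 34 (2005), 151--194; arXiv:math/0408094 and math/0409191.
\bibitem{kr2} M. Khalkhali and B. Rangipour, A new cyclic module for Hopf algebras, K-Theory 27 (2002), 111--131.
\bibitem{kr} M. Khalkhali and B. Rangipour, Invariant cyclic homology, K-Theory 28 (2003), 183--205; arXiv:math/0207118.
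\bibitem{ls} R. G. Larson and M. E. Sweedler, An associative orthogonal bilinear form for Hopf algebras, Amer. J. Math. 91 (1969), 75--94.
\bibitem{ld} J.-L. Loday, Cyclic Homology, 2nd ed., Springer, 1998.
\bibitem{mia} L. Miaskiwskyi, Invariant Hochschild cohomology of smooth functions, arXiv:1808.08096.
\bibitem{mos} G. D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956), 200--221.
\bibitem{rie} M. A. Rieffel, Burnside's theorem for representations of Hopf algebras, J. Algebra 6 (1967), 123--130.
\end{thebibliography}
\end{document}
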